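# Completeness of Hypergeometric Solutions of the Elliptic qKZB Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any simple Lie algebra we solve the elliptic qKZB equations by multidimensional hypergeometric integrals and prove that the solutions are complete: the integral transform which they define has an explicit inverse. For $\mathfrak{sl}_N$ the result applies to tensor products of the irreducible evaluation modules coming from the small elliptic quantum group. The monodromy is given by the qKZB operators with the modulus and the step interchanged. For rational values of the deformation parameter we obtain a finite basis of solutions.

## Introduction

The aim of this paper is to expand solutions of the elliptic qKZB difference equations in hypergeometric integrals. The equations, introduced in [F], depend on a modulus $\tau$, a step $p$ and a parameter $\gamma$. Tarasov and Varchenko [TV2] defined the small elliptic quantum group $e_{\tau,\gamma}(\mathfrak{sl}_N)$ in order to construct evaluation modules over $E_{\tau,\gamma}(\mathfrak{sl}_N)$. They expected these modules to govern the qKZB equations and their monodromy for $N>2$, as they do for $N=2$.

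For $\mathfrak{sl}_2$ the hypergeometric solutions and their monodromy were found in [FTV1], [FTV2], [MV]. The solutions depend on a continuous parameter and define a transform of Fourier type. Completeness means that this transform can be inverted. Felder and Varchenko [FV3] proved it for one-dimensional integrals, that is, when the highest weights sum to two, and left the multidimensional case as an open problem.

In higher rank there are formal integral solutions for tensor powers of the vector representation of $\mathfrak{sl}_N$ [Kn], and formal series solutions given by traces of intertwiners [ESV], see also [S]. An inversion formula is known in a trigonometric limit without spectral parameters [EV]. For the trigonometric qKZ equation of $\mathfrak{sl}_2$, completeness follows from a determinant formula [TV1] or from a bilinear identity [T]. The qKZB operators, in contrast, act in an infinite-dimensional space of functions.

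We treat all simple Lie algebras and integrals of all dimensions, under a nonresonance condition which holds for all real and for generic complex parameters. The solutions and their monodromy are given in Theorem 5.2 and Corollary 5.3. The main result is the inversion formula, Theorem 7.1: the inverse transform is given by the same integrals with $(\tau,p,\gamma)$ replaced by $(p,\tau,-\gamma)$. Completeness follows, see Corollaries 7.2 and 7.3. For real $\gamma$ the transform is a bijection of Schwartz spaces. For nonreal $\gamma$ we prove the inversion formula, but we do not describe the image of the transform, which [FV3] does for one-dimensional integrals.

As in [FTV1], the $R$-matrices are defined as transition matrices between bases of weight functions. For $\mathfrak{sl}_N$ we identify them with Felder's $R$-matrix and the evaluation modules of [TV2]. For other types we do not compare them with other constructions.

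The proofs use one explicit kernel, which plays the role of the contravariant form of [TV2]. Its shape is suggested by Korepin's formula for scalar products [Ko] and by sums of theta functions over toric fans [BG]. For shuffle products of elliptic weight functions see [AO], [FRV], [RTV], and for shuffle realizations of irreducible modules see [N]. The summation over vertices of simplices in Section 6 follows the idea of Brion's formula [B].

Sections 1 and 2 deal with an arbitrary graph and define the kernel. Section 3 introduces the $R$-matrices and the equations, and Section 4 treats $\mathfrak{sl}_N$. Solutions are constructed in Section 5. The key bilinear identity is proved in Section 6 and applied in Section 7. Two Appendices contain technical proofs.

## 1. Basic notation

Fix $\tau,p$ in the upper half plane. Set $e(u)=\exp(2\pi iu)$ and $\mathbb T=\mathbb R^m/\mathbb Z^m$. *Generic* means outside a countable union of proper analytic subsets.

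Let $\theta(u)$ be the odd Jacobi theta function of modulus $\tau$, so that $\theta(u+1)=-\theta(u)$ and $\theta(u+\tau)=-e(-u-\tau/2)\,\theta(u)$. Objects built from $\theta$ get a subscript $\tau$ or $p$ when the modulus has to be specified. The function
$$\phi(u,\xi)=\frac{\theta'(0)\,\theta(u+\xi)}{2\pi i\,\theta(u)\,\theta(\xi)}$$
has multipliers $1$ and $e(-\xi)$ in $u$. If $k\ge1$ and $u_0+\dots+u_k=0$, then $\prod_j\phi(u_j,\xi_j-\xi)$ is elliptic in $\xi$, and summing its residues gives
$$\sum_{l=0}^k\ \prod_{j\ne l}\phi(u_j,\xi_j-\xi_l)=0.\tag{1.1}$$
Let $n\in\mathbb Z$ and $Z=e(np-\xi)$. Shifting the contour by $p$ we get
$$\int_{\mathbb R/\mathbb Z+i0}e(nu)\,\phi_p(u,\xi)\,du=\frac Z{1-Z},\qquad \int_{\mathbb R/\mathbb Z-i0}e(nu)\,\phi_p(u,\xi)\,du=\frac Z{1-Z}+1.\tag{1.2}$$

The elliptic gamma function
$$\Gamma(u)=\prod_{j,k\ge0}\frac{1-e((j+1)\tau+(k+1)p-u)}{1-e(j\tau+kp+u)}$$
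is symmetric in $\tau,p$, holomorphic for $\operatorname{Im}u>0$, and satisfies
$$\Gamma(u+p)=\theta^0_\tau(u)\,\Gamma(u),\qquad \Gamma(u)\,\Gamma(\tau-u)=1/\theta^0_\tau(u),\tag{1.3}$$
where $\theta^0_\tau(u)$ is a constant multiple of $e(u/2)\,\theta_\tau(u)$, see [FV1].

Consider a graph with vertices $0,1,\dots,m$, possibly with multiple edges, but without loops. The vertex $0$ is the *root*. Each edge gives two opposite *arrows* $f,\bar f$. For $t\in\mathbb C^m$ set $t_0=0$, and for an arrow $f$ from $j$ to $k$ set $f(t)=t_k-t_j$. Attach to the arrows complex parameters $a_f=a_{\bar f}$ and $b_f=-b_{\bar f}$. The numbers $c_f=a_f+b_f$ are coordinates on the space of parameters. Set
$$y_f=f(t)+b_f,\qquad \zeta_f(t)=\theta(y_f+a_f)/\theta(y_f).$$

The *numerator* of a function $P(t)$ is $P^\#=P\prod\theta(y_f)$, with one arrow chosen on each edge. Let $\mathcal O$ be the space of $\mathbb Z^m$-periodic functions with entire numerator. For a covector $\lambda$ set
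$$\mathcal W(\lambda)=\{P\in\mathcal O\mid P(t+\tau k)=e(-\langle\lambda,k\rangle)\,P(t),\ k\in\mathbb Z^m\}.$$
This space is finite-dimensional. For a connected graph the spaces $\mathcal W(\lambda)$ form a holomorphic vector bundle over the space of $(\lambda,c)$, trivialized by translations of the numerators. For a disconnected graph $\mathcal W(\lambda)=0$ for generic $\lambda$.

Let $w=(w_0,\dots,w_m)$ be an ordering of all the vertices. Write $f>_w0$ if the tail of $f$ precedes its head. The forms $\ell_k(t)=t_{w_k}-t_{w_{k-1}}$, $k=1,\dots,m$, have a dual basis $r_1,\dots,r_m$ in $\mathbb Z^m$. Here $r_k$ is the indicator vector of $\{w_k,\dots,w_m\}$ if this set does not contain the root, and minus the indicator vector of its complement otherwise. Set
$$A_w=\prod_{f>_w0}\zeta_f,\qquad \bar A_w=\prod_{f>_w0}\zeta_{\bar f},\qquad \rho_w=\sum_{f>_w0}a_f\,f,\qquad K_w(t,\lambda)=\prod_{k=1}^m\phi\bigl(\ell_k(t),\langle\lambda,r_k\rangle\bigr).$$
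Then $A_w\in\mathcal W(\rho_w)$, $\bar A_w\in\mathcal W(-\rho_w)$, and $K_w$ has the multipliers of $\mathcal W(\lambda)$.

## 2. Elliptic Shapovalov kernel

Define the *Shapovalov kernel* as a sum over all orderings:
$$S(t,s;\lambda)=\sum_wS_w(t,s;\lambda),\qquad S_w=\bar A_w(t)\,A_w(s)\,K_w(t-s,\lambda+\rho_w).\tag{2.1}$$
We always assume that none of the numbers $\langle\lambda+\rho_w,r_k\rangle$ is a period.

**Lemma 2.1.** *We have $S\in\mathcal W(\lambda)\otimes\mathcal W(-\lambda)$ and $S(t,s;\lambda)=S(s,t;-\lambda)$. Changing the signs of all $a_f$ multiplies $S$ by $(-1)^m$.*

*Proof.* Every term has the required multipliers. Put $u=t-s$. It is enough to show that there is no pole at $u_j=u_k$. A term has such a pole, a simple one, only if $j,k$ are adjacent in $w$. Let $w'$ be obtained by exchanging them.

On the hyperplane $u_j=u_k$ we have $\zeta_f(t)=\zeta_f(s)$ for the arrows joining $j$ and $k$, so the products $\bar A(t)A(s)$ for $w$ and $w'$ agree. The nonsingular factors of $K_w$ and $K_{w'}$ agree too, because $\rho_w-\rho_{w'}$ vanishes on the corresponding vectors $r_l$. The singular factors have opposite residues. Hence the poles of $S_w$ and $S_{w'}$ cancel.

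The other two claims follow by reversing the orderings. $\square$

Let $\mathcal V(\lambda)\subset\mathcal W(\lambda)$ be the span of the functions $S(\cdot\,,s;\lambda)$. Then $S$ is a nondegenerate tensor in $\mathcal V(\lambda)\otimes\mathcal V(-\lambda)$.

**Example.** For $m=1$ and one edge with $b=0$,
$$S(t,s;\lambda)=-\frac{\theta'(0)\,\theta(2a)}{2\pi i\,\theta(\lambda-a)\,\theta(\lambda+a)}\cdot\frac{\theta(t+\lambda)\,\theta(s-\lambda)}{\theta(t)\,\theta(s)}.$$
Up to normalization and a shift of $\lambda$, the first factor is the contravariant form of [TV2, Appendix E] at level one.

Divide the edges at the root into two groups, and regard them as attached to two copies $0_1,0_2$ of the root. A partition $\{1,\dots,m\}=I\sqcup J$ gives two *blocks* $\{0_1\}\cup I$ and $\{0_2\}\cup J$. Each block spans a rooted graph, whose objects we mark by the superscript $I$ or $J$. Set
$$B_I=\prod\zeta_f,\qquad\bar B_I=\prod\zeta_{\bar f},\qquad\rho_I=\sum a_f\,f,$$
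where $f$ runs over the arrows from the first block to the second.

**Proposition 2.2.**
$$S(t,s;\lambda)=\sum_I\bar B_I(t)B_I(s)\,(S^IS^J)(t,s;\lambda+\rho_I)=\sum_IB_I(t)\bar B_I(s)\,(S^IS^J)(t,s;\lambda-\rho_I).\tag{2.2}$$

*Proof.* By symmetry it suffices to prove the first equality. Expand $S^IS^J$ and concatenate the orderings of the two blocks. We get an ordering $w$ of $0_1,0_2,1,\dots,m$ containing a segment $0_1,j_1,\dots,j_k,0_2$, together with a cut in one of the $k+1$ gaps of this segment.

The factor $\bar A_w(t)A_w(s)$, the covector $\lambda'=\lambda+\rho_w$ and the factors $\phi$ outside the segment do not depend on the cut. For the $l$-th cut the other factors give the $l$-th term of (1.1). Here $u_0,\dots,u_k$ are the increments of $t-s$ along the segment, and $\xi_l=-\lambda'_{j_1}-\dots-\lambda'_{j_l}$. Thus only the orderings with $k=0$ contribute, and they give (2.1). $\square$

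Introduce the maps
$$\iota_{12}:\bigoplus_I(\mathcal W^I\otimes\mathcal W^J)(\lambda+\rho_I)\to\mathcal W(\lambda),\qquad (F_I)\mapsto\sum_I\bar B_IF_I,$$
$$\iota_{21}:\bigoplus_I(\mathcal W^I\otimes\mathcal W^J)(\lambda-\rho_I)\to\mathcal W(\lambda),\qquad (F_I)\mapsto\sum_IB_IF_I.$$
To *translate the first group* by $u$ means to add $u$ to $b_f$ for all arrows leaving $0_1$.

**Proposition 2.3.** *For generic $\lambda$ and after a generic translation of the first group, the maps $\iota_{12},\iota_{21}$ are injective, and each of them sends $\bigoplus_I\mathcal V^I\otimes\mathcal V^J$ onto $\mathcal V(\lambda)$.*

Injectivity is proved in Appendix A. The second claim follows from it, since by (2.2) $S$ is the image of a nondegenerate tensor under $\iota_{12}\otimes\iota_{21}$, and also under $\iota_{21}\otimes\iota_{12}$.

## 3. Dynamical $R$-matrices and qKZB equations

Let $\mathfrak g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak h$, the short roots having square length $2$. Let $\gamma\ne0$. A *site* is a finite family of triples $(\alpha,a,b)$, where $\alpha$ is a simple root and $a,b\in\mathbb C$. Its *highest weight* $\Lambda$ is defined by $\gamma(\Lambda,\alpha)=2\sum a$, summed over the triples with the given $\alpha$.

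Fix a site, a number $z$, and a weight $\nu=\Lambda-\alpha(1)-\dots-\alpha(m)$, where the $\alpha(j)$ are simple roots. Call $\alpha(j)$ the *colour* of the vertex $j$. Construct a graph as follows.

a) If $(\alpha(j),\alpha(k))\ne0$, join the distinct vertices $j$ and $k$ by an edge with $a=-\gamma(\alpha(j),\alpha(k))/2$ and $b=0$.

b) For each triple $(\alpha,a,b)$ join the root to every vertex of colour $\alpha$. The arrow leaving the root has parameters $a$ and $b+z$.

We regard $\lambda\in\mathfrak h^*$ as the covector $t\mapsto\sum_j(\lambda,\alpha(j))\,t_j$. Colour preserving permutations, applied to $t$ and $s$ simultaneously, preserve $S$. Let $\bar S$ be the sum of $S$ over such permutations of $t$ alone. Set
$$V[\nu](\lambda)=\{\text{symmetric functions in }\mathcal V(\lambda-\gamma\nu/2)\}.$$
For generic $\lambda$ this space has a basis of functions $\bar S(\cdot\,,s;\lambda-\gamma\nu/2)$ with fixed points $s$. So we can choose a vector space $V[\nu]$ and a meromorphic frame $v\mapsto v(\lambda)\in V[\nu](\lambda)$. We choose it for $z=0$ and transport it to any $z$ by the substitution $t_j\mapsto t_j+z$. Set $V=\bigoplus_\nu V[\nu]$.

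Take two sites with parameters $z_1,z_2$, and let $V_{12}$ refer to their union. On the first block $\rho_I$ equals $-\gamma\nu_2/2$, and on the second it equals $\gamma\nu_1/2$, where $\nu_1,\nu_2$ are the weights of the blocks. By Proposition 2.3 the associative product $P_1*P_2=\sum_I\bar B_I\,P_1(t_I)P_2(t_J)$ gives, for generic $z_1-z_2$ and $\lambda$, two isomorphisms $V_1\otimes V_2\to V_{12}(\lambda)$:
$$\omega_{12}(v_1\otimes v_2)=v_1(\lambda-\gamma\nu_2)*v_2(\lambda),\qquad \omega_{21}(v_1\otimes v_2)=v_2(\lambda-\gamma\nu_1)*v_1(\lambda).$$
Define the *$R$-matrix* by $R_{12}(z_1-z_2,\lambda)=\omega_{12}^{-1}\omega_{21}$.

Iterating, we get such an isomorphism for every order of $n$ sites. Write $h^{(j)}$ for the weight of the $j$-th factor. The $R$-matrices have zero weight, and $R_{12}R_{21}=1$. Passing from $\omega_{123}$ to $\omega_{321}$ in two ways gives the dynamical Yang–Baxter equation
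$$R_{12}(\lambda-\gamma h^{(3)})\,R_{13}(\lambda)\,R_{23}(\lambda-\gamma h^{(1)})=R_{23}(\lambda)\,R_{13}(\lambda-\gamma h^{(2)})\,R_{12}(\lambda).\tag{3.1}$$

The *qKZB equations* for a function $v(z,\lambda)$ with values in $(V_1\otimes\dots\otimes V_n)[0]$ are
$$v(z+p\delta_l)=\mathcal K_l(z;\tau,p)\,v(z),\qquad l=1,\dots,n,$$
$$\mathcal K_l=R_{l,l+1}(z_l-z_{l+1}+p)\cdots R_{ln}(z_l-z_n+p)\;T_l\;R_{l1}(z_l-z_1)\cdots R_{l,l-1}(z_l-z_{l-1}).$$
Here $\delta_1,\dots,\delta_n$ is the standard basis, $R_{lk}$ is taken at $\lambda-\gamma\sum_{j>k,\,j\ne l}h^{(j)}$, and $(T_lv)(\lambda)=v(\lambda-\gamma h^{(l)})$. These are the equations of [FV2] with the factors numbered in the opposite order.

Let $\omega=\omega_{1\dots n}$, and let $\omega',\omega''$ be the isomorphisms in which the $l$-th site is moved to the first and to the last place. In terms of $\Psi=\omega v$ the $l$-th equation reads
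$$(\omega'')^{-1}\Psi(z+p\delta_l)=T_l\,(\omega')^{-1}\Psi(z).\tag{3.2}$$
We also call $\Psi$ a solution. Equation (3.2) does not depend on the frames.

## 4. Evaluation modules over $E_{\tau,\gamma}(\mathfrak{sl}_N)$

Let $\mathfrak g=\mathfrak{sl}_N$, $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$ and $\lambda_{jk}=\lambda_j-\lambda_k$. Felder's $R$-matrix, in the normalization of [TV2], is
$$\sum_kE_{kk}\otimes E_{kk}+\sum_{k\ne l}\frac{\theta(u)\,\theta(\lambda_{kl}+\gamma)\,E_{kk}\otimes E_{ll}-\theta(u+\lambda_{kl})\,\theta(\gamma)\,E_{kl}\otimes E_{lk}}{\theta(u-\gamma)\,\theta(\lambda_{kl})}.\tag{4.1}$$
The *vector site* consists of the single triple $(\alpha_1,\gamma/2,0)$. A *string* of length $k$ at this site is the point $t_j=-z+j\gamma/2$, $j=1,\dots,k$, where $t_j$ has colour $\alpha_j$. In this section we put $t_0=-z$. On a string, $\zeta_f=0$ for all the arrows $j\to j-1$.

**Proposition 4.1.** *Let $2\gamma\notin\mathbb Z+\tau\mathbb Z$. For the vector site $V=\mathbb C^N$, and in a suitable frame the $R$-matrix of two vector sites is (4.1).*

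*Proof.* Let $P\in V[\nu](\lambda)$ be nonzero. Its numerator is skew-symmetric in the variables of each colour. It also vanishes wherever $\theta(y_f+a_f)=0$ for all arrows of a directed cycle, since every $\bar A_w$ involves an arrow of the cycle.

Restrict $P^\#$ to the longest string $t_1,\dots,t_k$ on which it is not identically zero. In a remaining variable of colour $\alpha_j$ the restriction has the following zeros:

- at $-z+j\gamma/2$ if $j\le k+1$, by skew-symmetry or maximality;
- at $t_j-\gamma$ if $j\le k$, by a cycle of length three through $t_{j-1}$;
- at $t_j+\gamma$ if $j<k$, by a cycle of length three through $t_{j+1}$.

Their number equals the number of edges joining this variable to $t_0,\dots,t_k$. Divide by the corresponding theta functions. The quotient is entire and has constant multipliers under the simultaneous shift of all remaining variables. For generic $\lambda$ this is impossible unless no variables remain. Hence $\nu$ is one of the weights $\varepsilon_1,\dots,\varepsilon_N$.

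For $\nu=\varepsilon_k$ the graph is a chain, and $\mathcal W(\lambda-\gamma\nu/2)$ is spanned by
$$v_k(\lambda)=\prod_{j<k}\frac{\theta(t_j-t_{j-1}+\lambda_{jk}+\gamma/2)\,\theta(\gamma/2)}{\theta(t_j-t_{j-1})\,\theta(\lambda_{jk}+\gamma)\,\theta(\lambda_{jk})}.$$
On the string this function equals $\prod_{j<k}\theta(\lambda_{jk})^{-1}$. Exactly one term of (2.1) survives there, so $S\ne0$ and $\dim V[\varepsilon_k]=1$.

Let $u=z_1-z_2$ and $l\ge k$. Evaluate $\omega_{21}=\omega_{12}R$ on the union of the string of length $l-1$ at the first site and the string of length $k-1$ at the second. A term of $\omega_{12}$ survives only if its first block contains the first string. A term of $\omega_{21}$ survives only if its second block contains the second string. So each function reduces to one term, except that $\omega_{12}(v_k\otimes v_l)$ vanishes for $l>k$.

The edges between the strings contribute to $B_I/\bar B_I$ the factors
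$$\frac{\theta(u-\gamma)}{\theta(u+\gamma)},\qquad\frac{\theta(u+\gamma)}{\theta(u)},\qquad\frac{\theta(u)}{\theta(u-\gamma)}.$$
Each occurs $k-1$ times, and the last one occurs once more if $l>k$. Hence $R$ fixes $v_k\otimes v_k$. For $l>k$ the coefficients of $v_l\otimes v_k$ in $R(v_l\otimes v_k)$ and $R(v_k\otimes v_l)$ come out as
$$\frac{\theta(\lambda_{kl}-\gamma)\,\theta(u)}{\theta(\lambda_{kl})\,\theta(u-\gamma)},\qquad \frac{\theta(\lambda_{kl}-u)\,\theta(\gamma)}{\theta(\lambda_{kl})\,\theta(\gamma-u)}.$$
They agree with (4.1), and the relation $R_{12}R_{21}=1$ determines the other two entries. $\square$

By (3.1), for any site the matrix $\sum E_{kl}\otimes L_{kl}(u,\lambda)=R_{\mathbb C^N,V}(u,\lambda)$ makes $V$ an $E_{\tau,\gamma}(\mathfrak{sl}_N)$-module.

**Theorem 4.2.** *Let $\gamma\notin\mathbb Q+\tau\mathbb Q$. For any site, $V$ is an irreducible highest weight module. For the site*
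$$\bigl(\alpha_j,\ \gamma(\Lambda_j-\Lambda_{j+1})/2,\ \gamma(\Lambda_j+\Lambda_{j+1}-j)/2\bigr),\qquad j=1,\dots,N-1,$$
*the operator $\theta(u-\gamma\Lambda_1)L(u,\lambda)$ defines the evaluation module attached in [TV2] to the irreducible standard $e_{\tau,\gamma}(\mathfrak{sl}_N)$-module of highest weight $\Lambda$.*

*Proof.* Suppose that $P$ has weight $\nu\ne\Lambda$ and is killed by all $L_{kl}(u)$ with $k>l$. Let $\alpha_l$ be the smallest colour of its variables. We have
$$\omega_{21}(v_l\otimes P)=\sum_{k\le l}\omega_{12}(v_k\otimes L_{kl}P).$$
Restrict this to a string of length $l$ at the vector site. The $k$-th term on the right vanishes because of the arrow $k\to k-1$. So $P$ vanishes when one of its variables equals $-z_1+l\gamma/2$. Since $z_1$ is arbitrary, $P=0$.

The two expressions in (2.2) show that $L_{kl}$ and $L_{lk}$ are adjoint with respect to $\bar S$, up to nonzero scalar factors. Hence a linear form on $V[\nu]$ which kills the images of all lowering operators gives a vector $P$ as above, and must be zero. So $V$ is generated by $1\in V[\Lambda]$ and is irreducible.

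Restricting $\omega_{21}(v_k\otimes1)$ to the string of length $k-1$ gives, for the indicated site,
$$L_{kk}(u,\lambda)\,1=\frac{\theta(u-\gamma\Lambda_k)}{\theta(u-\gamma\Lambda_1)}\prod_{j<k}\frac{\theta(\lambda_{jk}-\gamma\Lambda_{jk})}{\theta(\lambda_{jk})}.$$
After multiplication by $\theta(u-\gamma\Lambda_1)$ this is the highest weight of the evaluation module, see [TV2, (3.6), (4.1)]. An irreducible highest weight module is determined by its highest weight, see [C, Theorem 2.8] or [Z]. $\square$

## 5. Hypergeometric solutions

We return to an arbitrary connected graph. Set
$$\Omega_f(y)=\Gamma(y+a_f)/\Gamma(y),\qquad \Phi(t)=\prod_f\Omega_f(y_f),$$
the product being over all arrows. By (1.3),
$$\Omega_f(y_f+p)=e(a_f/2)\,\zeta_{f,\tau}\,\Omega_f(y_f),\tag{5.1}$$
and likewise with $\tau,p$ interchanged. Also, $1/(\Gamma(y)\Gamma(-y))$ is a constant multiple of $\theta_\tau(y)\theta_p(y)$, so it cancels the denominators of functions from $\mathcal O_\tau$ and $\mathcal O_p$. For $\operatorname{Im}c_f>0$ define the *hypergeometric map* $U(\lambda):\mathcal O_p\to\mathcal W_\tau(\lambda)$ by
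$$(U(\lambda)Q)(q)=\int_{\mathbb T}S_\tau(q,s;\lambda)\,\Phi(s)\,Q(s)\,ds.\tag{5.2}$$

Say that a collection of numbers is *nonresonant* if the additive group generated by these numbers and $1$ contains no $j\tau+kp$ with integers $j,k\ge0$, $(j,k)\ne(0,0)$. Real collections and generic collections are nonresonant.

**Proposition 5.1.** *The map $U(\lambda)$ extends meromorphically in $c$. At nonresonant $c$ it is holomorphic, is continuous with respect to locally uniform convergence of numerators, and sends $\mathcal V_p(\mu)$ to $\mathcal V_\tau(\lambda)$.*

*Proof.* Fix a generic $q$ such that none of the numbers $\operatorname{Im}(q_j-q_k)/\operatorname{Im}\tau$, $0\le j<k\le m$, is an integer. For each ordering $\pi$ choose a small real vector $\epsilon_\pi$ whose coordinates increase strictly along $\pi$. By (5.1), $Q\,\Phi\,\bar A_{\pi,\tau}$ is an entire function times
$$\prod_{f>_\pi0}\Gamma(y_f+a_f)\,\Gamma(p-y_f+a_f).$$
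Therefore we can move the contour in each term:
$$(U(\lambda)Q)(q)=\sum_\pi\int_{\mathbb T+\tau\epsilon_\pi}Q(s)\,\Phi(s)\,S_{\pi,\tau}(s,q;-\lambda)\,ds.\tag{5.3}$$
The right hand side is holomorphic for all $c$ near $0$. By Appendix B it extends meromorphically, and at nonresonant $c$ it is holomorphic and continuous in $Q^\#$. Finitely many such points $q$ determine an element of $\mathcal W_\tau(\lambda)$, which proves the first claims.

Let $U'$ be the map with $\tau,p$ interchanged. For $Q=S_p(q',\cdot\,;-\mu)$ we have
$$(U(\lambda)Q)(q)=\bigl(U'(-\mu)\,S_\tau(q,\cdot\,;\lambda)\bigr)(q').$$
This is a contraction of $S_\tau$ with a linear form in its second argument, so it lies in $\mathcal V_\tau(\lambda)$. $\square$

Now take $n$ sites with highest weights $\Lambda^1,\dots,\Lambda^n$, whose sum is a sum of $m\ge1$ simple roots, and the graph of weight $\nu=0$. Set $H=\sum 2a_f\,f\otimes f$, summed over the edges. The zero weight condition gives
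$$Hk=\gamma\sum_jk_j\,\alpha(j),\qquad k\in\mathbb Z^m.\tag{5.4}$$
The graph is connected, since $H$ would kill the indicator vector of a component without the root.

*Whenever we deal with sites below, we assume that the numbers $\gamma(\alpha,\alpha')/2$ and the parameters $a,b$ of the sites form a nonresonant collection, and that $z$ is generic.* Then $c$ is nonresonant, also after shifts of $z$ by multiples of $\tau$ and $p$. The map $U$ commutes with colour preserving permutations, so it sends $V_p[0](\mu)$ to $V_\tau[0](\lambda)$, where $V$ refers to the union of the sites. Notice that $\mathcal W_p(\mu)$ does not change under $z\mapsto z+p\delta_l$.

**Theorem 5.2.** *Let $Q\in V_p[0](\mu)$ at a point $z^0$. Then*
$$\Psi_Q(z,\lambda)=e\Bigl((\lambda,\mu)/\gamma-\sum_l(z_l-z^0_l)(\Lambda^l,\mu)/p\Bigr)\,U(z,\lambda)\,Q$$
*is a solution of the qKZB equations on $z^0+p\mathbb Z^n$.*

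*Proof.* Take the edges of the $l$-th site as the first group, and at first let $c$ be arbitrary with all $\operatorname{Im}a_f$ large. By (2.2), $U(\lambda)Q=\iota_{12}(F'_I)=\iota_{21}(F''_I)$, where
$$F_I'(z,\lambda)=\int_{\mathbb T}(S^IS^J)(q,s;\lambda+\rho_I)\,B_I\,\Phi\,Q\,ds,\qquad F_I''(z,\lambda)=\int_{\mathbb T}(S^IS^J)(q,s;\lambda-\rho_I)\,\bar B_I\,\Phi\,Q\,ds.$$
We regard these as functions of $q_j+z_l$, $j\in I$, and $q_j$, $j\in J$.

In $F''_I(z+p\delta_l,\lambda)$ replace $s_j$ by $s_j-p$ for $j\in I$. No poles are crossed. Together, the two shifts do not change $y_f$ inside the blocks, and add $p$ to $y_f$ for the arrows from the first block to the second. By (5.1) they turn $\bar B_I\Phi$ into $B_I\Phi$. Hence
$$F''_I(z+p\delta_l,\lambda)=e\Bigl(\sum_{j\in I}\mu_j\Bigr)\,F'_I(z,\lambda-2\rho_I).\tag{5.5}$$

At the value of $c$ given by the sites, $U$ is holomorphic and $\iota_{12},\iota_{21}$ are injective. So $F_I',F_I''$ are holomorphic there, and (5.5) persists. At this value $2\rho_I=\gamma\nu_l$ and $\sum_{j\in I}\mu_j=(\mu,\Lambda^l-\nu_l)$, where $\nu_l$ is the weight of the first block. Thus (5.5) is equation (3.2) for $\Psi_Q$. Finally, $\Psi_Q$ takes values in $V_\tau[0]$ at $z^0$ by Proposition 5.1, and at the other points by (5.5) and Proposition 2.3. $\square$

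Define the *universal hypergeometric function* by
$$u(z,\lambda,\mu)=e\bigl(-(\lambda,\mu)/\gamma\bigr)\,(\omega_\tau^{-1}\otimes\omega_p^{-1})\int S_\tau(q,s;\lambda)\,\Phi(s)\,\bar S_p(q',s;\mu)\,ds,$$
the integral being continued as above. Let $D_l(\mu)$ act on $V_1[\nu_1]\otimes\dots\otimes V_n[\nu_n]$ by the scalar
$$e\Bigl(-(\mu,\nu_l)+\sum_{k<l}a_{kl}-\sum_{k>l}a_{kl}\Bigr),\qquad a_{kl}=\frac\gamma2\bigl((\Lambda^k,\Lambda^l)-(\nu_k,\nu_l)\bigr).$$

**Corollary 5.3.**
$$u(z+p\delta_l)=\bigl(\mathcal K_l(z;\tau,p)\otimes D_l(\mu)\bigr)u(z),\qquad u(z+\tau\delta_l)=\bigl(D_l(\lambda)\otimes\mathcal K_l(z;p,\tau)\bigr)u(z).$$

*Proof.* By (2.2), the components of $\omega_p^{-1}\bar S_p(q',s;\mu)$ are, as functions of $s$, images under $\omega_{n\dots1}$ of vectors independent of $z$. The number $a_{kl}$ is the sum of $a_f$ over the edges between the $k$-th and $l$-th blocks. Hence the shift $z\mapsto z+p\delta_l$ multiplies these components by $e((\mu,\Lambda^l))D_l(\mu)$. The first equation now follows from Theorem 5.2 with $-\mu$ in place of $\mu$. The second follows from the symmetry of $u$ under $(\tau,\lambda)\leftrightarrow(p,\mu)$. $\square$

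**Remark.** For $\mathfrak{sl}_2$ and generic weights, $u$ is the function of [FTV2], up to normalization of the bases and numbering of the factors.

## 6. Bilinear identity

In this section the graph is any connected one. A superscript $-$ means that all $a_f$ are replaced by $-a_f$. Let $U^-(\mu):\mathcal O_\tau\to\mathcal W_p(\mu)$ be the hypergeometric map with these parameters and with $\tau,p$ interchanged. By Lemma 2.1 and Proposition 5.1 it sends $\mathcal V_\tau(\lambda)$ to $\mathcal V_p(\mu)$.

For an ordering $w$ with $w_0=0$ let $\Delta_w$ be the simplex with vertices $r_0=0,r_1,\dots,r_m$. These simplices triangulate the cube $[0,1]^m$. Set $\ell_0=-\ell_1-\dots-\ell_m$. The barycentric coordinates on $\Delta_w$ are $1+\ell_0,\ell_1,\dots,\ell_m$.

Every ordering is, in a unique way, a rotation $w[k]=(w_k,\dots,w_m,w_0,\dots,w_{k-1})$ of such a $w$. The dual bases attached to $w[k]$ are $\ell_j$ and $r_j-r_k$, $j\ne k$. Sums over $w,k$ below run over all these pairs.

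Let $d(\mu)$ be the least distance to $\mathbb Z+p\mathbb Z$ from the numbers $\langle\mu+\rho_w,r_k\rangle$, over all orderings and all $k\geq 1$.

**Theorem 6.1.** *Let $c$ be nonresonant. Fix $\lambda'$ and a generic $q$ such that $x^*=\operatorname{Im}q/\operatorname{Im}\tau$ is interior to one of the simplices. There are linear forms $J_{wk}(\mu)$ on $\mathcal O_\tau$, which are $\mathbb Z^m$-periodic in $\mu$, such that*
$$\sum_{w,k}J_{wk}(\mu)\,P=\bigl(U(\lambda')\,U^-(\mu)\,P\bigr)(q),\qquad P\in\mathcal O_\tau,\tag{6.1}$$
$$\sum_{w,k}e(\langle\lambda'-\lambda,r_k\rangle)\,J_{wk}(\mu+Hr_k)\,P=P(q),\qquad P\in\mathcal W_\tau(\lambda).\tag{6.2}$$
*Moreover, for a compact set $Y$ and constants $C,C'$, with $C'$ independent of $\lambda'$ and $q$,*
$$|J_{wk}(\mu)P|\le C\,\exp(C'|\operatorname{Im}\mu|)\,d(\mu)^{-m}\,\sup_Y|P^\#|.\tag{6.3}$$

*Proof.* For any ordering set $\Phi_w=\prod_{f>_w0}\Omega_f(y_f)\,\Omega_f(\tau-y_f)$. Since $A_w^-=\bar A_w$, formula (5.1) gives
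$$\Phi^-(t)\,S_p^-(t,s;-\mu)\,\Phi(s)=\sum_{w,k}\Phi^-_{w[k]}(t)\,K_{w[k],p}(t-s,-\mu-\rho_{w[k]})\,\Phi_{w[k]}(s).\tag{6.4}$$
If $f>_w0$, then $f(r_k)$ is $0$ or $1$, and $f$ stays positive for $w[k]$ exactly in the first case. This and (1.3) give
$$\rho_{w[k]}=\rho_w-Hr_k,\qquad \Phi_{w[k]}(t)=\Phi_w(t+\tau r_k),\qquad \Phi_w^-\,\Phi_w=\prod_f\zeta_{f,\tau}^{-1}.\tag{6.5}$$

*Step 1. Definition of the forms.* Let $\Delta_w^\circ$, with vertices $r_k^\circ$, be $\Delta_w$ contracted to its barycentre by a factor $1-\delta$. Choose $\delta$ small for the given $q$, then $|\epsilon_\pi|\ll\delta$, then $|c|\ll|\epsilon_\pi|$ with all $\operatorname{Im}c_f<0$. For such $c$ the map $U^-$ is an integral over $\mathbb T$, and $U$ is given by (5.3).

Write $\Sigma_\pi(s)=S_{\pi,\tau}(s,q;-\lambda')$. By (6.4), formula (6.1) holds with
$$J_{wk}(\mu)P=\sum_\pi\iint P(t)\,\Phi^-_{w[k]}(t)\,K_{w[k],p}(t-s,-\mu-\rho_{w[k]})\,\Phi_{w[k]}(s)\,\Sigma_\pi(s)\,dt\,ds,\tag{6.6}$$
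where $t\in\mathbb T$ and $s\in\mathbb T+\tau\epsilon_\pi$.

Both contours can be translated by $\tau x$ for small $x\in\Delta_w-r_k$. Indeed, the arguments of the gamma functions of $t$ stay in the upper half plane. Each edge gives two gamma functions of $s$. One of them has linear part positive at $\epsilon_\pi$, and the factor $\bar A_\pi$ in $\Sigma_\pi$ adds $p$ to the argument of the other. So these arguments stay in the upper half plane too.

Thus we may take
$$s\in\mathbb T+\tau(r_k^\circ-r_k),\qquad t\in\mathbb T+\tau(r_k^\circ-r_k-\epsilon_\pi).$$
Now (6.6) is holomorphic for all $c$ near $0$. Appendix B continues it to nonresonant $c$ and gives (6.3). It remains to prove (6.2) for small $c$.

*Step 2. Integration over $t$.* Fix $w$. Translate $t,s$ by $\tau r_k$ in the $k$-th term of (6.2). The multipliers of $P$ and $\Sigma_\pi$ cancel the exponential factor. By (6.5) the contribution of $w$ becomes
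$$\sum_{k,\pi}\int_{\mathbb T+\tau r_k^\circ}\!ds\int_{\mathbb T+\tau(r_k^\circ-\epsilon_\pi)}\!dt\;g(t)\,K_{w[k],p}(t-s,-\mu-\rho_w)\,\Phi_w(s)\,\Sigma_\pi(s),\tag{6.7}$$
where $g=P\,\Phi_w^-$. The functions $g$, $\Phi_w$ and $\zeta_{f,\tau}^{\pm1}$ are holomorphic on a tube around $\mathbb T+\tau\Delta_w^\circ$ containing all the contours.

For a proper subset $X\subset\{0,\dots,m\}$ let $\Sigma_X$ be the sum of those $\Sigma_\pi$ for which $\ell_j(\epsilon_\pi)>0$ for all $j\in X$. By the pairwise cancellation in Lemma 2.1, the only poles of $\Sigma_X$ in the tube are simple ones at $\ell_j(s-q)\in\mathbb Z+\tau\mathbb Z$, $j\in X$. For $j\in X$ the number $\ell_j(r_k^\circ)$ is the same for all $k\notin X$. Hence the integral of $\Sigma_X$ times a periodic holomorphic function over $\mathbb T+\tau r_k^\circ$ does not depend on $k\notin X$. Denote it by $\int_X$.

We claim that (6.7) equals
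$$\sum_X(-1)^{m-|X|}\int_Xg\,\Phi_w\,\Sigma_X\,ds.\tag{6.8}$$
By Fourier expansion it suffices to take $g(t)=e(\langle n,t\rangle)$, $n\in\mathbb Z^m$. Put $Z_j=e(\langle pn+\mu+\rho_w,r_j\rangle)$. By (1.2) the inner integral in (6.7) is
$$g(s)\prod_{j\ne k}\Bigl(\frac{Z_j}{Z_k-Z_j}+\chi_j\Bigr),$$
where $\chi_j=1$ if $\ell_j(\epsilon_\pi)>0$, and $\chi_j=0$ otherwise. Expand the product and sum over $\pi$ and $k$. The coefficient of $\int_Xg\,\Phi_w\Sigma_X\,ds$ is
$$\sum_{k\notin X}\ \prod_{j\notin X,\ j\ne k}\frac{Z_j}{Z_k-Z_j}=(-1)^{m-|X|},$$
by Lagrange interpolation of the constant $1$ at the point $0$. This proves (6.8).

We shall also use the identity of meromorphic functions
$$\sum_X(-1)^{|X|}\,\Sigma_X=\sum_\pi\Sigma_\pi\prod_{j=0}^m(1-\chi_j)=0.\tag{6.9}$$
It holds because the numbers $\ell_j(\epsilon_\pi)$ sum to zero, so both signs occur among them.

*Step 3. The simplices not containing $x^*$.* Let $\eta_0,\dots,\eta_m$ be the fractional parts of the barycentric coordinates of $x^*$ with respect to $\Delta_w$. Their sum $\eta$ is a positive integer. If $\eta=1$, then $x^*\in\Delta_w+\mathbb Z^m$, hence $x^*\in\Delta_w$.

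So let $\eta\ge2$. The contour of $\int_X$ can be moved freely while, for $j\in X$, the $j$-th barycentric coordinate of $\operatorname{Im}s/\operatorname{Im}\tau$ stays between $0$ and $\eta_j$. Thus all the contours can be moved to the point with barycentric coordinates $\eta_j/\eta$, which lies in $\Delta_w^\circ$ for small $\delta$. By (6.9) the sum (6.8) vanishes.

*Step 4. The simplex containing $x^*$.* Move all the contours towards $q+\mathbb T$, and put $u=s-q$. Then (6.8) is the value on $g\,\Phi_w$ of the distribution
$$\Theta(u)=\sum_X(-1)^{m-|X|}\,\Sigma_X(q+u)$$
on $\mathbb T$, where the poles of $\Sigma_X$ are read as $\ell_j(u)-i0$, $j\in X$.

Multiplication by $1-e(\ell_k(u))$ removes the $k$-th pole. After that all the terms are boundary values from the single cone $\operatorname{Im}\ell_j<0$, $j\ne k$. By (6.9), $(1-e(\ell_k(u)))\,\Theta=0$ for every $k$. Hence $\Theta$ is a multiple of the delta function at $u=0$.

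To find the coefficient, apply $\Theta$ to a test function $\psi(u/\varepsilon)$ and let $\varepsilon\to0$. The term $X$ is $O(\varepsilon^{m-|X|})$. If $X$ is the complement of $\{k\}$, then $\Sigma_X=\Sigma_{w[k]}$. Taking the leading parts of these terms we obtain, near $u=0$,
$$\Theta(u)=\prod_f\zeta_{f,\tau}(q)\cdot\sum_{k=0}^m\ \prod_{j\ne k}\frac1{2\pi i\,(\ell_j(u)-i0)}.$$
The $k$-th product is the integral of $e(\langle\xi,u\rangle)$ over the cone spanned by the covectors $-\ell_j$, $j\ne k$. These $m+1$ cones tile the space, so the sum is the delta function. By the last formula in (6.5), the sum (6.8) equals $P(q)$. $\square$

## 7. Inversion formula and completeness

We keep the assumptions on the sites made in Section 5 and fix a generic $z=z^0$. Let $\mathfrak h^*_{\mathbb R}$ be the real span of the roots, with the Euclidean measure.

Call $\mu_0\in\mathfrak h^*$ *admissible* if for every nonempty partial sum $\beta$ of $\alpha(1),\dots,\alpha(m)$ the distance from any $\varpi\in\mathbb Z+p\mathbb Z$ to the line $(\mu_0,\beta)+\gamma\mathbb R$ is at least a positive constant times $(1+|\varpi|)^{-3}$. By the Borel–Cantelli lemma almost every $\mu_0$ is admissible. Fix one and put
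$$\mu=\mu_0+\gamma x,\qquad x\in\mathfrak h^*_{\mathbb R}.$$
By (5.4) the numbers $\langle\mu+\rho_w,r_k\rangle$ have the form $\pm(\mu,\beta)+\gamma(\beta,\beta)/2$. So $d(\mu)^{-1}$ grows at most polynomially in $x$.

Fix $\lambda_0$, and let $0<\varkappa\le\infty$. A *test function of width $\varkappa$* is a holomorphic family $P(\lambda)\in\mathcal W_\tau(\lambda)$ on the tube $|\operatorname{Im}(\lambda-\lambda_0)|<\varkappa$ with the following properties. For generic $\lambda$ it lies in $V_\tau[0](\lambda)$. Its numerator decreases faster than any power of $|\operatorname{Re}\lambda|$, locally uniformly in $t$ and $\operatorname{Im}\lambda$.

**Example.** Multiplying $\bar S_\tau(\cdot\,,s;\lambda)$ by its theta denominators in $\lambda$ and by a Gaussian, we get a test function of infinite width.

Define the *hypergeometric transform* by
$$\widehat P(\mu)=\int_{\lambda_0+\mathfrak h^*_{\mathbb R}}e\bigl(-(\lambda,\mu)/\gamma\bigr)\,U^-(\mu)\,P(\lambda)\,d\lambda\ \in\ V_p[0](\mu).\tag{7.1}$$

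**Theorem 7.1.** *a) There is $\varkappa_0\ge0$, equal to $0$ for real $\gamma$, such that for any test function of width $\varkappa>\varkappa_0$ and generic $\lambda$ with $|\operatorname{Im}(\lambda-\lambda_0)|<\varkappa-\varkappa_0$,*
$$P(\lambda)=\int_{\mathfrak h^*_{\mathbb R}}e\bigl((\lambda,\mu)/\gamma\bigr)\,U(\lambda)\,\widehat P(\mu)\,dx.\tag{7.2}$$
*The integral converges absolutely.*

*b) Let $\gamma$ be real, and let $\lambda_0$ be admissible for the modulus $\tau$. Then (7.1) and (7.2) are mutually inverse bijections between the sections of $V_\tau[0]$ over $\lambda_0+\mathfrak h^*_{\mathbb R}$ and the sections of $V_p[0]$ over $\mu_0+\mathfrak h^*_{\mathbb R}$ whose numerators are Schwartz functions, locally uniformly in $t$.*

*Proof.* Set
$$G(x)=\int_{\lambda_0+\mathfrak h^*_{\mathbb R}} e\bigl(-(\lambda,\mu)/\gamma\bigr)\,P(\lambda)\,d\lambda\ \in\ \mathcal O_\tau,$$
so that $\widehat P(\mu)=U^-(\mu)\,G(x)$. Moving the contour, we see that the numerator of $e((\lambda_0,x))\,G(x)$ is $O(\exp(-2\pi\varkappa'|x|))$ for every $\varkappa'<\varkappa$.

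By (6.1), the right hand side of (7.2), taken at $\lambda'$ and evaluated at $q$, is
$$\sum_{w,k}\int e\bigl((\lambda',\mu)/\gamma\bigr)\,J_{wk}(\mu)\,G(x)\,dx.$$
Put $\varkappa_0=C'|\operatorname{Im}\gamma|/2\pi$. By (6.3) each integral converges absolutely. By (5.4) the substitution $\mu\mapsto\mu+Hr_k$ is a real translation of $x$. Make this substitution in the term $(w,k)$. The total integrand becomes
$$\int e\bigl((\lambda'-\lambda,\mu)/\gamma\bigr)\sum_{w,k}e(\langle\lambda'-\lambda,r_k\rangle)\,J_{wk}(\mu+Hr_k)\,P(\lambda)\,d\lambda.$$
By (6.2) this is $e((\lambda',\mu)/\gamma)\,G(x)(q)$. Its integral over $x$ is $P(\lambda')(q)$, by the ordinary Fourier inversion formula. Finitely many points $q$ determine an element of $\mathcal W_\tau(\lambda')$, which proves a).

Let $\gamma$ be real. Then $U^-(\mu)$ is smooth and periodic in $x$, so (7.1) preserves the Schwartz class, and so does (7.2). The bound (6.3) is uniform in $x$, so the above calculation applies to Schwartz sections. The opposite composition is obtained by interchanging $\tau,p$ and changing the signs of $\gamma$ and of all $a_f$. This proves b). $\square$

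**Corollary 7.2.** *Let $\Psi$ be a solution of the qKZB equations on $z^0+p\mathbb Z^n$ whose initial value $P=\Psi(z^0)$ is a test function of infinite width. Then*
$$\Psi(z,\lambda)=\int_{\mathfrak h^*_{\mathbb R}}\Psi_{\widehat P(\mu)}(z,\lambda)\,dx.$$
*If $\gamma$ and the highest weights are real, the same holds for any Schwartz initial value as in Theorem 7.1 b), and $\widehat P$ is the only Schwartz section with this property.*

*Proof.* At $z^0$ this is Theorem 7.1. The qKZB operators and their inverses are finite sums of shifts of $\lambda$ with meromorphic coefficients. So they can be applied under the integral sign, and Theorem 5.2 gives the formula at all other points. $\square$

Finally, let $\gamma$ be rational and let the highest weights be integral. Let $L$ be the weight lattice, and let $L'=\{\xi\in L\mid\gamma(\xi,L)\subset\mathbb Z\}$, a sublattice of finite index. Take generic $\lambda_0,\mu_0$. Let $\mathcal F$ be the finite-dimensional space of sections of $V_\tau[0]$ over $\lambda_0+\gamma L$ such that
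$$P(\lambda+\gamma\xi)=e((\xi,\mu_0))\,P(\lambda),\qquad\xi\in L'.$$
The coefficients of (3.2) are $\gamma L'$-periodic in $\lambda$. So the qKZB equations restrict to a holonomic system with values in $\mathcal F$, cf. [FV2].

**Corollary 7.3.** *Let $\mu$ run over representatives of $(\mu_0+\gamma L)/\gamma L'$, and let $Q$ run over a basis of $V_p[0](\mu)$. Then the functions $\Psi_Q$ form a basis of solutions of this system on $z^0+p\mathbb Z^n$.*

*Proof.* The pairing $e(\gamma(\xi,\xi'))$ on the finite group $L/L'$ is nondegenerate. The forms $J_{wk}(\mu)$ are $\gamma L'$-periodic, and $Hr_k\in\gamma L$. Replace the integral in (7.1) by a sum over $L/L'$, and the integral in (7.2) by an average over $L/L'$. The calculation in the proof of Theorem 7.1, with finite Fourier inversion, shows that the two maps are mutually inverse. Hence the initial values $\Psi_Q(z^0)$ form a basis of $\mathcal F$. $\square$

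## Appendix A. Proof of Proposition 2.3

Let $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$. The numerators of elements of $\mathcal W(\lambda)$ are the sections of a line bundle $\mathcal L$ on $E^m$. For a nonempty $X\subset\{1,\dots,m\}$ let $M_X$ be the product of $\theta(y_f+a_f)$ over the arrows leaving $X$. Let $\mathcal J$ be the ideal sheaf generated by all $M_X$, and let $\mathcal Z$ be its zero scheme. At a point of $\mathcal Z$ every vertex is joined to the root by a directed path of arrows with $\theta(y_f+a_f)=0$. Hence $\mathcal Z$ is finite.

**Lemma A.1.** *For generic $\lambda$, restriction of numerators to $\mathcal Z$ is injective.*

*Proof.* We use a resolution of the type introduced in [PSh]. Regard first the factors $\theta(y_f+a_f)$ as independent variables. Label a chain $X_1\subsetneq\dots\subsetneq X_k$ by the least common multiple of the monomials $M_{X_j}$.

By [BS, Proposition 1.2], a labelled simplicial complex resolves the monomial ideal if, for every monomial $M$, the faces with labels dividing $M$ form an empty or acyclic complex. In our case the sets $X$ with $M_X\mid M$ are closed under unions, so this complex is empty or a cone. We get a free resolution of the quotient ring, of length $m$.

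Substituting the theta functions gives a complex of sums of line bundles on $E^m$, of length $m$, exact outside the finite set $\mathcal Z$. By the acyclicity lemma [PSz], a free complex of length at most $m$ over a regular local ring of dimension $m$, with homology of finite length, is a resolution. So we obtain a resolution of $\mathcal J\otimes\mathcal L$ by line bundles indexed by nonempty chains.

The label of a chain contains exactly one arrow of each edge joining $X_1$ to its complement. Hence the corresponding line bundle has degree zero on the elliptic curves in the direction of the indicator vector of $X_1$. For generic $\lambda$ it is nontrivial on them, so all its cohomology vanishes. Therefore $H^0(\mathcal J\otimes\mathcal L)=0$. $\square$

Suppose that $\sum_I\bar B_IF_I=0$, and let $I$ be maximal with $F_I\ne0$. Restrict the numerator of this relation to $\mathcal Z^I\times\mathcal Z^J$. If $I'\not\supset I$, the numerator of $\bar B_{I'}$ is divisible by the generator $M_{I\setminus I'}$ of $\mathcal J^I$. So only the term $I$ remains.

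After a generic translation of the first group, the numerator of $\bar B_I$ is invertible on the finite scheme $\mathcal Z^I\times\mathcal Z^J$. By Lemma A.1, $F_I=0$, a contradiction. Thus $\iota_{12}$ is injective, and $\iota_{21}$ is treated by exchanging the groups. $\square$

## Appendix B. Analytic continuation

Let $\Xi(t,c)$ be a meromorphic function of $t\in\mathbb C^d$ and $c$. Assume that its poles lie on a locally finite family of hypersurfaces $X_j=1$, where $X_j=e(l_j(t)+\sigma_j(c))$. Here the $l_j$ are nonzero integral linear forms, the $\sigma_j$ are affine, and only finitely many linear parts occur. Assume also that for $c=0$ all $|X_j|<1$ on a translate $\mathbb T'$ of the real torus.

A *circuit* is a relation $\sum n_jl_j=0$ with positive integer coefficients and minimal support. For a circuit the function $1-\prod X_j^{n_j}$ depends only on $c$.

**Lemma B.1.** *Let $F$ be entire and $\Xi F$ periodic. On any ball of parameters centred at $0$, the integral $\int_{\mathbb T'}\Xi F\,dt$ continues meromorphically as a finite sum*
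$$\sum_k D_k(c)^{-1}\int_{\mathbb T'+ix_k}\Xi_k\,F\,dt.$$
*The functions $\Xi_k$ do not depend on $F$ and are holomorphic near the contours. Each $D_k$ is a product of functions $1-\prod X_j^{n_j}$ attached to circuits. The real vectors $x_k$ belong to a finite set depending only on the ball and on the linear parts.*

*Proof.* Let $M$ bound all $|\sigma_j(c)-\sigma_j(0)|$ on the ball. In each chamber of the real arrangement $l_j=0$ choose a vector $x$ with all $|l_j(x)|>M$. On a bounded convex tube containing $\mathbb T'$ and all $\mathbb T'+ix$, write $\Xi$ as a holomorphic function divided by a finite product of factors $1-X_j$.

If the denominator contains a circuit, multiply and divide by $1-\prod X_j^{n_j}$. This function lies in the ideal generated by the corresponding factors $1-X_j$, so we get a sum of terms with smaller denominators. Repeat until no circuits remain.

In each resulting term the forms $l_j$ of the denominator are all positive on some chamber, by Gordan's theorem. Move the contour to the corresponding $\mathbb T'+ix$. There $|X_j|<1$ for all $c$ in the ball. $\square$

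We apply the lemma to (5.3) and (6.6). With signs chosen so that $|X_j|<1$, the exponents of the $X_j$ are of three kinds:

a) the argument of a gamma function plus $j\tau+kp$, with $j,k\ge0$;

b) $\pm\ell(t-s)+kp$, with $k\ge0$;

c) $\pm\ell(s-q)+j\tau$, with $j\in\mathbb Z$.

For any circuit, the exponent of $\prod X_j^{n_j}$ has positive imaginary part at $c=0$. If it depends on $q$, it is not an integer for given $c$ and generic $q$.

If it does not depend on $q$, the forms of kind c) cancel among themselves. By minimality the circuit then consists of such forms only, or contains none of them. In both cases the exponent is an integral combination of the $c_f$ plus $j\tau+kp$, with $j,k\ge0$ and $(j,k)\ne(0,0)$. So it is not an integer for nonresonant $c$. This proves the holomorphy and continuity used in Proposition 5.1 and Theorem 6.1.

In (6.6), the part of the integrand depending on $P$ and $\mu$ is
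$$P^\#(t)\prod_{j\ne k}\frac{\theta_p(\ell_j(t-s)-\xi_j)}{\theta_p(-\xi_j)},\qquad \xi_j=\langle\mu+\rho_{w[k]},\,r_j-r_k\rangle,$$
and we include it in $F$. Reducing the $\xi_j$ modulo $\mathbb Z+p\mathbb Z$ gives (6.3). The constant $C'$ depends only on a bound for $\operatorname{Im}(t-s)$ on the contours, hence not on $\lambda'$ or $q$.
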